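\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cov}{\mathrm{Cov}}

\title[Correlation inequalities and total unimodularity]{Correlation inequalities for product measures and totally unimodular polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the systems of facet normals for which the Gaussian correlation inequality holds under all products of symmetric binomial laws, including the uniform measure on the discrete cube. Among systems containing the coordinate directions, they are exactly the totally unimodular ones, up to scaling. For these systems the inequality also holds under lattice Gaussian measures and many other product measures. For path matrices of trees and incidence matrices of graphs, it holds for arbitrary symmetric unimodal marginals. The proofs rest on a comparison theorem: a totally unimodular matrix maximizes the probability of every symmetric box among the integer matrices congruent to it modulo $2$.
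\end{abstract}

\maketitle

\section{Introduction}

Two sets $K,L\subset\R^d$ are positively correlated under a probability measure $\mu$ if
\begin{equation}\label{eq:corr}
\mu(K\cap L)\geq\mu(K)\,\mu(L).
\end{equation}
For symmetric convex sets, the basic results are the following.

\begin{theo}\label{thm:known}
Inequality \eqref{eq:corr} holds for all symmetric convex sets $K,L$ when
\begin{enumerate}
\item \cite{Roy} $\mu$ is a centered Gaussian measure;
\item \cite{ENT} $\mu$ is a product of mixtures of centered Gaussian measures on $\R$.
\end{enumerate}
\end{theo}

The first point is Royen's Gaussian correlation inequality. It was preceded by \v Sid\'ak's inequality for slabs \cite{Sid} and by the covariance inequalities of Hu \cite{Hu} and Harg\'e \cite{Har}. It has since been extended to centered sets \cite{NT} and strengthened \cite{MNT}, still for Gaussian measures.

Bonnefont, Hillion and Saumard \cite{BHS} showed that the inequalities of Hu, Harg\'e and Royen need no Gaussian assumption on the line, and asked what remains of them for general product measures. Their versions of Royen's inequality concern unconditional functions, or even functions satisfying sign conditions of log-convex type. Some restriction is unavoidable: on $\{-1,1\}^2$, the lines $x_1=x_2$ and $x_1=-x_2$ are disjoint events of probability $1/2$. The normals of these lines have determinant $\pm2$. We show that such determinants are the only obstruction.

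\medskip
\textbf{Notations and hypotheses.} Absolute values and inequalities between vectors are understood coordinatewise. If $A$ is an $m\times d$ matrix with rows $a_1,\dots,a_m$, an \emph{$A$-polyhedron} is a set
\[
P_A(s)=\{x\in\R^d:\ |Ax|\leq s\},\qquad s\in[0,\infty]^m.
\]
The matrix $A$ is \emph{totally unimodular} if all its minors belong to $\{-1,0,1\}$. This property is preserved when a row or a column is repeated or negated, and when a coordinate vector is added as a row.

For an integer $k\geq0$, set $I_k=\{-k,-k+2,\dots,k\}$. A \emph{box mixture of lattice type} is a mixture of uniform measures on sets $I_{k_1}\times\dots\times I_{k_d}$. A \emph{box mixture of continuous type} is a mixture of uniform measures on sets $\prod_j[-r_j,r_j]$, with $r_j\geq0$. A law on $\R$ is \emph{unimodal of continuous type} if it is such a mixture. It is \emph{unimodal of lattice type} if it is symmetric, is carried by $2\Z$ or by $2\Z+1$, and has weights non-increasing in $|x|$ on that set. The mesh $2$ is only a normalization, since the class of $A$-polyhedra is invariant under dilations.

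\begin{defi}
A symmetric law on $\R$ is \emph{splitting}, of lattice or of continuous type, if for two independent variables $X,X'$ with this law, the law of
\[
\Big(\frac{X+X'}2,\frac{X-X'}2\Big)
\]
is a box mixture of that type.
\end{defi}

Proposition \ref{prop:crit} gives a simple criterion, which for a smooth positive density $\rho$ asks that $\rho''/\rho$ be non-decreasing on $\R_+$. Examples of lattice type are the uniform law on $\{-1,1\}$, the \emph{symmetric binomial laws} (those of sums of $n\geq0$ independent random signs), and the Gaussian weights $e^{-\beta x^2}$ on $2\Z$ or $2\Z+1$. Gaussian and triangular laws are examples of continuous type.

\medskip
Our main result is the following.

\begin{theo}\label{thm:main}
Let $A$ be totally unimodular. Let $\mu$ be the uniform measure on $\{-1,1\}^d$, or more generally any product of splitting laws of the same type. Then
\[
\mu(K\cap L)\geq\mu(K)\,\mu(L)
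\]
for all $A$-polyhedra $K$ and $L$. In particular, for every $s\in[0,\infty]^m$,
\begin{equation}\label{eq:sidak}
\mu\big(|Ax|\leq s\big)\geq\prod_{i=1}^m\mu\big(|a_i\cdot x|\leq s_i\big).
\end{equation}
\end{theo}

The assumption on the matrix is also necessary.

\begin{theo}\label{thm:converse}
Let $A$ be a real matrix whose rows include the coordinate vectors. Assume that \eqref{eq:corr} holds for all $A$-polyhedra and all products of symmetric binomial laws. Then $A$ becomes totally unimodular after multiplying its rows by suitable positive numbers.
\end{theo}

\begin{remark}
Integrating over levels in Theorem \ref{thm:main} gives $\Cov_\mu(f,g)\geq0$ for all $f,g\in L^2(\mu)$ whose non-empty upper level sets $\{f\geq t\}$ and $\{g\geq t\}$ are $A$-polyhedra. Let now $h,h'\in L^2(\mu)$ be sums or maxima of even convex functions of the forms $a_i\cdot x$. By bilinearity, $\Cov_\mu(f,h)\leq0$ and $\Cov_\mu(h,h')\geq0$. These are the corresponding versions of the inequalities of Harg\'e and Hu.
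\end{remark}

Uniform laws on intervals are not splitting. For two classical families of totally unimodular matrices, we can nevertheless treat all unimodal marginals. Given a rooted tree with a variable $x_e$ on each edge, let $S_v(x)$ be the sum of the variables on the path from the root to the vertex $v$. The \emph{path matrix} of the tree has as rows all the linear forms $S_v-S_w$. An \emph{incidence matrix} has entries in $\{-1,0,1\}$, with at most one $1$ and at most one $-1$ in each column.

\begin{theo}\label{thm:unimodal}
Let $A$ be the path matrix of a tree or an incidence matrix, and let $\mu$ be any product of unimodal laws of the same type. Then \eqref{eq:corr} holds for all $A$-polyhedra.
\end{theo}

Theorems \ref{thm:main} and \ref{thm:unimodal} both come from the next comparison.

\begin{theo}\label{thm:comp}
Let $A$ be totally unimodular and let $B$ be an integer matrix of the same size with $B\equiv A\pmod2$. For every box mixture $\mu$ and every $s\in[0,\infty]^m$,
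\[
\mu\big(|Ax|\leq s\big)\geq\mu\big(|Bx|\leq s\big).
\]
\end{theo}

Its proof turns a statement about the existence of lattice points into a statement about their number. On the cube, this mechanism does not even require polyhedra. For $J\subset\{1,\dots,d\}$, let $Q_J$ be the set of vectors of $\{-1,0,1\}^d$ with support $J$, and let $\mu_J$ be the uniform measure on $Q_J$. For $K\subset Q_J$, $I\subset J$ and $u\in Q_{J\setminus I}$, the \emph{folding} of $K$ at $u$ is
\[
K_u=\{v\in Q_I:\ u+v\in K\text{ and }u-v\in K\}.
\]

\begin{theo}\label{thm:fold}
For each $J$, let $\mathcal K_J$ be a family of symmetric subsets of $Q_J$. Assume that $K_u\in\mathcal K_I$ whenever $K\in\mathcal K_J$, $I\subset J$ and $u\in Q_{J\setminus I}$. The following assertions are equivalent:
\begin{enumerate}
\item for every $J$, any two non-empty members of $\mathcal K_J$ intersect;
\item for every $J$, any two members of $\mathcal K_J$ are positively correlated under $\mu_J$.
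\end{enumerate}
\end{theo}

The closest earlier results that we know are the following. For the incidence matrix of a graph with even degrees, the cube and $s=0$, inequality \eqref{eq:sidak} is Schrijver's lower bound on the number of Eulerian orientations \cite{Sch83}. In that setting, Theorem \ref{thm:comp} with $B$ the unsigned incidence matrix is a theorem of Borb\'enyi and Csikv\'ari \cite{BC}. Regev and Stephens-Davidowitz \cite{RS} proved that sublattices are positively correlated under a lattice Gaussian measure. Lower bounds of a different kind for the number of lattice points of totally unimodular polytopes were recently obtained by Leake and Mohammadi Yekta \cite{LM}.

As for the method, passing from two copies of a variable to their sum and difference is the basis of Milman's proof of Royen's theorem \cite{Mil}, which builds on work of Nakamura and Tsuji. The lattice form of this change of variables, with its parity classes, is used in \cite{RS}, and foldings of the cube are used in \cite{BG}. The tensorization and the use of Hoeffding's kernel in Section \ref{sec:tens} follow \cite{BHS}.

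\medskip
\textbf{Outline.} Theorem \ref{thm:comp} is proved in Section \ref{sec:dupl}, and Theorems \ref{thm:main} and \ref{thm:converse} in Section \ref{sec:split}. Sections \ref{sec:tens} and \ref{sec:fold} contain the proofs of Theorems \ref{thm:unimodal} and \ref{thm:fold}. Section \ref{sec:comments} describes a case that remains open, and Section \ref{sec:ex} gives applications.

\section{A duplication approach to counting lattice points}\label{sec:dupl}

\subsection{From existence to counting}
All congruences below are modulo $2$. For an $m\times d$ integer matrix $C$, $p\in\Z^d$ and $s\in\Z^m$, set
\[
N_C(p,s)=\#\{x\in\Z^d:\ x\equiv p,\ |Cx|\leq s\}.
\]
This number is finite if $C$ is injective, and it is zero if $s$ has a negative coordinate.

\begin{prop}\label{prop:key}
Let $A$ and $B$ be injective $m\times d$ integer matrices. Assume that for all $p$ and $s$,
\begin{equation}\label{eq:exist}
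N_B(p,s)\geq1\ \Longrightarrow\ N_A(p,s)\geq1.
\end{equation}
Then $N_A(p,s)\geq N_B(p,s)$ for all $p$ and $s$.
\end{prop}

\begin{proof}
We may assume that $s\geq0$. We argue by strong induction on $s_1+\dots+s_m$, for all $p$ simultaneously. Fix $(p,s)$ and write $N_A,N_B$ for the two numbers to be compared. For $C,D\in\{A,B\}$, define
\[
M(C,D)=\#\big\{(u,v)\in\Z^d\times\Z^d:\ u+v\equiv p,\ |Cu|+|Dv|\leq s\big\}.
\]
Exchanging $u$ and $v$ shows that $M(A,B)=M(B,A)$.

The map $(u,v)\mapsto(u+v,u-v)$ is a bijection from the integer pairs with $u+v\equiv p$ onto the integer pairs $(x,y)$ with $x\equiv y\equiv p$. Since $\max(|\alpha+\beta|,|\alpha-\beta|)=|\alpha|+|\beta|$ for real $\alpha,\beta$, we get
\[
M(A,A)=N_A^2,\qquad M(B,B)=N_B^2.
\]
On the other hand, counting first in $v$,
\[
M(C,D)=\sum_{u\in\Z^d}N_D\big(p+u,\ s-|Cu|\big).
\]
If $u\neq0$, then $Cu\neq0$. The vector $s-|Cu|$ thus either has a negative coordinate or is covered by the induction hypothesis. In both cases, the term indexed by $u$ is at least as large for $D=A$ as for $D=B$. Keeping only $u=0$ in the difference, we obtain
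\[
M(C,A)-M(C,B)\geq N_A-N_B,\qquad C\in\{A,B\}.
\]
When these two inequalities are added, the mixed terms cancel. This leaves $N_A^2-N_B^2\geq2(N_A-N_B)$, that is,
\begin{equation}\label{eq:quad}
(N_A-N_B)(N_A+N_B-2)\geq0.
\end{equation}
Suppose that $N_A<N_B$. Then $N_B\geq1$, so $N_A\geq1$ by \eqref{eq:exist}, and hence $N_B\geq2$. The left-hand side of \eqref{eq:quad} is then negative, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}
The existence statement is supplied by a classical theorem of Ghouila-Houri \cite{GH}; see also \cite[Theorem 19.3]{Sch86}.

\begin{theo}[Ghouila-Houri]\label{thm:GH}
A matrix $A$ with entries in $\{-1,0,1\}$ is totally unimodular if and only if, for every set $J$ of columns, there is $y\in Q_J$ with $Ay\in\{-1,0,1\}^m$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Assume first that $\mu$ is uniform on $I_{k_1}\times\dots\times I_{k_d}$. Since $\mu$ is carried by a finite subset of $\Z^d$, we may assume that $s\in\Z^m$. Append the $d$ coordinate vectors as rows to $A$ and to $B$. The resulting matrices $\bar A,\bar B$ are injective and congruent, and $\bar A$ is totally unimodular. With $k=(k_1,\dots,k_d)$, the claim reads
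\[
N_{\bar A}\big(k,(s,k)\big)\geq N_{\bar B}\big(k,(s,k)\big).
\]
By Proposition \ref{prop:key}, it suffices to find, for each $x\in\Z^d$, some $y\equiv x$ with $|\bar Ay|\leq|\bar Bx|$. Apply Theorem \ref{thm:GH} to $\bar A$ and $J=\{j:x_j\text{ is odd}\}$. The resulting vector $y$ is congruent to $x$, so $\bar Ay\equiv\bar Bx$. Each coordinate of $\bar Ay$ is $0$ or $\pm1$. In the second case, the same coordinate of $\bar Bx$ is odd, and so has absolute value at least $1$. This proves the claim, and the lattice case follows by mixing.

Let now $\mu$ be of continuous type. In its representation as a mixture, replace each interval $[-r,r]$ by $n^{-1}I_{2\lfloor nr/2\rfloor}$. This gives dilates $\mu_n$ of box mixtures of lattice type, which converge weakly to $\mu$. For $\eta>0$, let $s+\eta$ be obtained by adding $\eta$ to each coordinate of $s$. For any matrix $C$, the set $P_C(s+\eta)$ is closed and its interior contains $P_C(s)$. Hence
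\begin{equation}\label{eq:port}
\begin{split}
\mu(P_C(s))&\leq\liminf_n\mu_n(P_C(s+\eta))\\
&\leq\limsup_n\mu_n(P_C(s+\eta))\leq\mu(P_C(s+\eta)).
\end{split}
\end{equation}
The lattice case thus yields $\mu(P_B(s))\leq\mu(P_A(s+\eta))$, and we let $\eta\to0$.
\end{proof}

\section{The case of splitting marginals}\label{sec:split}

\subsection{Proof of Theorem \ref{thm:main}}
Let $K=P_A(s)$ and $L=P_A(t)$. Let $X,X'$ be independent with law $\mu$, and set $U=(X+X')/2$ and $V=(X-X')/2$. The pairs $(U_j,V_j)$ are independent, and their laws are box mixtures of the same type. The law of $Z=(U,V)$ is therefore a box mixture on $\R^{2d}$. Consider
\[
\hat A=\begin{pmatrix}A&A\\A&A\end{pmatrix},\qquad
\hat B=\begin{pmatrix}A&A\\A&-A\end{pmatrix}.
\]
These matrices are congruent, and $\hat A$ is totally unimodular, being obtained from $A$ by repeating rows and columns. Moreover $\hat AZ=(AX,AX)$ and $\hat BZ=(AX,AX')$. Theorem \ref{thm:comp} gives
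\[
\mu(K\cap L)=\PP\big(|\hat AZ|\leq(s,t)\big)\geq\PP\big(|\hat BZ|\leq(s,t)\big)=\mu(K)\,\mu(L).
\]
Since $A$-polyhedra are stable under intersection, \eqref{eq:sidak} follows by iteration.

Finally, the uniform law on $\{-1,1\}$ is splitting. Indeed, $(U_j,V_j)$ is then uniform on $I_1\times I_0$ or on $I_0\times I_1$, with probability $1/2$ each. \qed

\subsection{A criterion for splitting}

\begin{prop}\label{prop:crit}
The following laws are splitting.
\begin{enumerate}
\item (Lattice type.) The symmetric laws $\rho$ whose support is $2\Z$, $2\Z+1$ or some $I_k$, and for which
\[
q(x)=\frac{\rho(x-2)+\rho(x+2)}{\rho(x)}
\]
is a non-decreasing function of $|x|$ on the support.
\item (Continuous type.) The laws with a continuous even density $\rho$ vanishing at infinity, for which the distribution $\rho''(x)\rho(y)-\rho(x)\rho''(y)$ is non-negative on $\{x>|y|\}$.
\end{enumerate}
\end{prop}

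\begin{proof}
In both cases, the half-sum and half-difference have joint weights or density proportional to $F(u,v)=\rho(u+v)\rho(u-v)$. This function is even in each variable and vanishes at infinity.

In the first case, let $k,l\geq0$ be integers and put $x=k+l+2$ and $y=k-l$, so that $x>|y|$ and $x\equiv y$. Then
\begin{align*}
w(k,l)&:=F(k,l)-F(k+2,l)-F(k,l+2)+F(k+2,l+2)\\
&=\rho(y)\big(\rho(x-2)+\rho(x+2)\big)-\rho(x)\big(\rho(y-2)+\rho(y+2)\big).
\end{align*}
This is non-negative if $\rho(x)=0$. Otherwise $\rho(y)>0$, and it equals $\rho(x)\rho(y)(q(x)-q(y))\geq0$. By telescoping, $F=\sum_{k,l\geq0}w(k,l)\mathbf 1_{I_k\times I_l}$, as required.

In the second case,
\[
\partial_u\partial_vF=\rho''(u+v)\rho(u-v)-\rho(u+v)\rho''(u-v)
\]
is a non-negative measure $\nu$ on $(0,\infty)^2$. Integrating from infinity gives
\[
F=\int\mathbf 1_{[-r,r]\times[-r',r']}\,d\nu(r,r')
\]
almost everywhere.
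\end{proof}

For a sum of $n$ signs, $q(x)=\frac{n-x}{n+x+2}+\frac{n+x}{n-x+2}$ is even and convex on $[-n,n]$. For the weights $e^{-\beta x^2}$, one has $q(x)=2e^{-4\beta}\cosh(4\beta x)$. For the standard Gaussian density, $\rho''/\rho=x^2-1$. For the triangular density $(1-|x|)_+$, the distribution in (2) equals $\delta_1(x)\rho(y)+2\rho(x)\delta_0(y)$ on $\{x>|y|\}$. This justifies the examples given in the introduction.

\subsection{Proof of Theorem \ref{thm:converse}}
Suppose that some row has two non-zero entries $\alpha,\beta$ with $|\alpha|<|\beta|$, say in the first two columns. Put $\theta=\beta/\alpha$ and $\delta=\operatorname{dist}(\theta,2\Z)$, so that $\delta\leq1<|\theta|$. Let $X_1$ be a sum of $2n$ signs with $2n\geq|\theta|+1$, let $X_2$ be one sign, and let the other coordinates be $0$. The events
\[
\{|X_1+\theta X_2|\leq\delta\}\quad\text{and}\quad\{X_1=0\}
\]
are given by $A$-polyhedra. They have positive probability and are disjoint, which contradicts \eqref{eq:corr}. After rescaling its rows, $A$ therefore has entries in $\{-1,0,1\}$.

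For each $J$, the measure $\mu_J$ is a product of symmetric binomial laws, and each slab $\{|a_i\cdot x|\leq1\}$ has positive $\mu_J$-measure. By iterating \eqref{eq:corr}, so has their intersection. We conclude by Theorem \ref{thm:GH}. \qed

\section{The tensorization method for unimodal marginals}\label{sec:tens}

We now decouple the coordinates one at a time. Each step is reduced to Theorem \ref{thm:comp} by writing Hoeffding's kernel as a sum over paths.

\subsection{A path expansion of Hoeffding's identity}

\begin{lem}\label{lem:path}
Let $k\geq1$, let $X,X'$ be independent and uniform on $I_k$, and let $\Phi:I_k^2\to\R$. For $n\geq0$, set
\[
W_n^\pm=\sum_{\substack{z_0,\dots,z_n\in I_{k-1}\\|z_{l+1}-z_l|\leq2\ \text{for all }l<n}}\ \sum_{\varepsilon\in I_1}\Phi(z_0+\varepsilon,\,z_n\pm\varepsilon).
\]
Then
\[
\E\,\Phi(X,X)-\E\,\Phi(X,X')=\frac1{k+1}\sum_{n\geq0}3^{-n-1}\,(W_n^+-W_n^-).
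\]
\end{lem}

\begin{proof}
Define $D:\R^{I_k}\to\R^{I_{k-1}}$ by $D\varphi(z)=\varphi(z+1)-\varphi(z-1)$, and put
\[
P=\mathrm{Id}-\tfrac13D^TD,\qquad R=\mathrm{Id}-\tfrac13DD^T.
\]
The matrix $P$ is symmetric, stochastic, irreducible and aperiodic. Thus $P^n$ converges to the matrix $\Pi$ whose entries all equal $1/(k+1)$. Moreover $R(z,z')=\frac13\mathbf 1_{|z-z'|\leq2}$ and $PD^T=D^TR$. Hence
\[
\mathrm{Id}-\Pi=\sum_{n\geq0}(P^n-P^{n+1})=\frac13\sum_{n\geq0}D^TR^nD.
\]
Take the entrywise scalar product of both sides with $\Phi/(k+1)$, and use
\[
(D\Phi D^T)(z,z')=\sum_{\varepsilon\in I_1}\big(\Phi(z+\varepsilon,z'+\varepsilon)-\Phi(z+\varepsilon,z'-\varepsilon)\big).\qedhere
\]
\end{proof}

\subsection{Uniform marginals}
Write $\nu_k$ for the uniform measure on $I_{k_1}\times\dots\times I_{k_d}$.

\begin{prop}\label{prop:unif}
Theorem \ref{thm:unimodal} holds for $\mu=\nu_k$.
\end{prop}

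\begin{proof}
Let $K=P_A(s)$ and $L=P_A(t)$. Replacing the larger of $s_i,t_i$ by $\infty$ (either one in case of a tie) can only enlarge $K$ or $L$, and does not change $K\cap L$. We may thus assume that each row of $A$ constrains at most one of the two sets, and we discard the infinite bounds. For a path matrix, number the edges so that, for each $j$, the first $j$ edges form a subtree $T_j$ containing the root; $T_0$ is the root alone. For an incidence matrix, any order will do.

Let $X,X'$ be independent with law $\nu_k$ and set
\[
c_j=\PP\big(X\in K,\ (X_1,\dots,X_j,X'_{j+1},\dots,X'_d)\in L\big).
\]
Since $c_0=\nu_k(K)\nu_k(L)$ and $c_d=\nu_k(K\cap L)$, it suffices to show that $c_j\geq c_{j-1}$. This is trivial if $k_j=0$, so assume that $k_j\geq1$. With
\[
\Phi(x,y)=\PP\big((X_{<j},x,X_{>j})\in K,\ (X_{<j},y,X'_{>j})\in L\big),
\]
we have $c_j=\E\,\Phi(X_j,X_j)$ and $c_{j-1}=\E\,\Phi(X_j,X_j')$. By Lemma \ref{lem:path}, it is enough to prove that $W_n^+\geq W_n^-$ for every $n$.

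Take $z_0,\dots,z_n$ uniform on $I_{k_j-1}$ and $\varepsilon$ uniform on $I_1$, independent of each other and of $X,X'$. Up to a common positive factor, $W_n^\pm$ is the probability that
\begin{equation}\label{eq:system}
\begin{gathered}
(X_{<j},z_0+\varepsilon,X_{>j})\in K,\qquad(X_{<j},z_n\pm\varepsilon,X'_{>j})\in L,\\
|z_{l+1}-z_l|\leq2\quad(0\leq l<n).
\end{gathered}
\end{equation}
These are two systems of symmetric linear inequalities in the variables $X_{<j}$, $X_{>j}$, $X'_{>j}$, $\varepsilon$, $z_0,\dots,z_n$, and their matrices are congruent modulo $2$. By Theorem \ref{thm:comp}, it remains to check that the matrix corresponding to the sign $+$ is totally unimodular. Recall that path matrices and incidence matrices have this property \cite[Section 19.3]{Sch86}.

\emph{Path matrices.} Let the $j$-th edge join a vertex $v$ of $T_{j-1}$ to its child $w$. Build a new tree as follows. Start from $T_{j-1}$, with the variables $X_{<j}$. Attach to $v$ a new vertex $v'$, by an edge carrying $\varepsilon$. Attach to $v'$ new vertices $w_0,\dots,w_n$, by edges carrying $z_0,\dots,z_n$. Finally, attach two copies of the part of the original tree lying outside $T_j$. The first carries $X_{>j}$ and uses $w_0$ in place of $w$. The second carries $X'_{>j}$ and uses $w_n$ in place of $w$. With the sign $+$, every linear form in \eqref{eq:system} is a difference of two path sums in this tree. In particular, $z_{l+1}-z_l=S_{w_{l+1}}-S_{w_l}$. The matrix thus consists of rows of a path matrix.

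\emph{Incidence matrices.} If column $j$ vanishes on all the rows constraining $K$, or on all those constraining $L$, then $\Phi$ depends on one variable only, and $c_j=c_{j-1}$ directly. Otherwise, this column has an entry $\sigma\in\{-1,1\}$ in a row constraining $K$ and the entry $-\sigma$ in a row constraining $L$. Write the last forms in \eqref{eq:system} as $\sigma(z_{l+1}-z_l)$. With the sign $+$, each of $\varepsilon,z_0,\dots,z_n$ then occurs exactly twice, with opposite signs. Each remaining variable inherits some of the non-zero entries of one column of $A$. The matrix is therefore an incidence matrix.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unimodal}}
To pass to mixtures, we need a monotonicity property.

\begin{lem}\label{lem:mono}
Let $A$ be totally unimodular and let $K$ be an $A$-polyhedron. Then $\nu_k(K)$ does not increase when some $k_j$ is replaced by $k_j+2$.
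\end{lem}

\begin{proof}
Let $X$ have law $\nu_k$. The function $h(x)=\PP\big((X_{<j},x,X_{>j})\in K\big)$ is even on $\Z$. Fix an integer $c\geq0$, and let $z$ and $\varepsilon$ be uniform on $I_{c+1}$ and $I_1$, all variables being independent. Consider the two systems
\[
(X_{<j},z+\varepsilon,X_{>j})\in K,\qquad|z\pm\varepsilon|\leq c.
\]
With the sign $+$, the matrix is obtained from $A$ by adding a coordinate row and then repeating a column, so it is totally unimodular. Theorem \ref{thm:comp} gives
\[
2\sum_{x\in I_c}h(x)\geq\sum_{y\in I_c}\big(h(y+2)+h(y-2)\big)=2\sum_{x\in I_c}h(x)+2h(c+2)-2h(c).
\]
Thus $h(c+2)\leq h(c)$ for all $c\geq0$. The lemma follows, since $\nu_k(K)$ is the average of $h$ over $I_{k_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unimodal}]
In the lattice case, $\mu=\E\,\nu_k$, where $k_1,\dots,k_d$ are independent random integers, each of fixed parity. The FKG inequality for product measures \cite{FKG} states that two bounded non-increasing functions of independent real variables have non-negative covariance. Together with Proposition \ref{prop:unif} and Lemma \ref{lem:mono}, it gives
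\[
\mu(K\cap L)\geq\E\big[\nu_k(K)\,\nu_k(L)\big]\geq\mu(K)\,\mu(L).
\]
In the continuous case, the measures $\mu_n$ in \eqref{eq:port} are dilates of products of unimodal laws on $2\Z$. The lattice case and \eqref{eq:port} yield
\[
\mu(P_A(s))\,\mu(P_A(t))\leq\mu\big(P_A(\min(s,t)+\eta)\big),
\]
and we let $\eta\to0$.
\end{proof}

\section{A general criterion on the discrete cube}\label{sec:fold}

\begin{proof}[Proof of Theorem \ref{thm:fold}]
Clearly (2) implies (1). Assume (1), and let $\varepsilon\in\{-1,1\}^d$ act by coordinatewise multiplication. We prove by strong induction on $\#J$ that
\begin{equation}\label{eq:flip}
\#(K\cap L)\geq\#(K\cap\varepsilon L),\qquad K,L\in\mathcal K_J.
\end{equation}
Averaging over $\varepsilon$ then gives (2).

Denote the two sides of \eqref{eq:flip} by $N$ and $N'$, and write $1$ for the vector $(1,\dots,1)$. For $\sigma,\tau\in\{1,\varepsilon\}$, let $M(\sigma,\tau)$ count the pairs $u,v\in\{-1,0,1\}^d$ whose supports are disjoint with union $J$, and which satisfy
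\[
u+v,\ u-v\in K,\qquad\sigma u+\tau v,\ \sigma u-\tau v\in L.
\]
As in Proposition \ref{prop:key}, $M(1,1)=N^2$ and $M(\varepsilon,\varepsilon)=N'^2$. Since $K$ and $L$ are symmetric, exchanging $u$ and $v$ gives $M(1,\varepsilon)=M(\varepsilon,1)$. Moreover,
\[
M(\sigma,\tau)=\sum_{I\subset J}\ \sum_{u\in Q_{J\setminus I}}\#\big(K_u\cap\tau L_{\sigma u}\big).
\]
The term $u=0$ equals $\#(K\cap\tau L)$, and the induction hypothesis applies to all the others. Hence $M(\sigma,1)-M(\sigma,\varepsilon)\geq N-N'$ for $\sigma=1$ and for $\sigma=\varepsilon$. Adding these inequalities,
\[
(N-N')(N+N'-2)\geq0.
\]
If $N<N'$, then $K$ and $L$ are non-empty. By (1), $N\geq1$, so $N'\geq2$, which contradicts the last display.
\end{proof}

\section{Comments on the marginals}\label{sec:comments}

Symmetry of the marginals alone is not sufficient in Theorems \ref{thm:main} and \ref{thm:unimodal}. If $X_1$ is uniform on $\{-2,0,2\}$ and $X_2$ is uniform on $\{-2,2\}$, the events $\{X_1=X_2\}$ and $\{X_1=0\}$ are disjoint.

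We do not know whether Theorem \ref{thm:unimodal} holds for every totally unimodular matrix. The argument of Section \ref{sec:tens} separates a column into its part acting on $K$ and its part acting on $L$, and this may destroy total unimodularity. For instance, take the rows $(1,0,1)$ and $(0,1,1)$ for $K$ and the row $(1,1,1)$ for $L$. They form a totally unimodular matrix, but separating the third column creates a minor equal to $-2$. For path matrices, the ordering of the edges avoids this difficulty. The proof of Theorem \ref{thm:main} avoids it by decoupling all coordinates at once.

\section{Examples}\label{sec:ex}

We begin with a quantitative form of Ghouila-Houri's theorem. Let $A$ be totally unimodular, with $n_i$ non-zero entries in row $i$, and put $r_i=\lceil n_i/2\rceil$. A sum of $n_i$ random signs lies in $[-1,1]$ with probability $\binom{2r_i}{r_i}4^{-r_i}$. So \eqref{eq:sidak} gives
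\[
\#\big\{x\in\{-1,1\}^d:\ \|Ax\|_\infty\leq1\big\}\geq2^d\prod_{i=1}^m\binom{2r_i}{r_i}4^{-r_i}.
\]
This extends the bound of \cite{Sch83} from graphs to all totally unimodular matrices.

\medskip
Next, let $X_1,\dots,X_d$ be independent with symmetric unimodal densities, and put $S_0=0$ and $S_j=X_1+\dots+X_j$. Theorem \ref{thm:unimodal}, applied to a path and to a star, gives for all $c_{ij}\in[0,\infty]$
\begin{align*}
\PP\big(|S_j-S_i|\leq c_{ij}\text{ for all }i<j\big)&\geq\prod_{i<j}\PP\big(|S_j-S_i|\leq c_{ij}\big),\\
\PP\big(|X_j-X_i|\leq c_{ij}\text{ for all }i<j\big)&\geq\prod_{i<j}\PP\big(|X_j-X_i|\leq c_{ij}\big).
\end{align*}
\v Sid\'ak's inequality for moving sums and for pairwise comparisons thus requires neither normality nor any moment assumption. With the incidence matrix of a complete bipartite graph, the same theorem shows that in a rectangular array of such variables, any symmetric bounds on the row sums are positively correlated with any symmetric bounds on the column sums.

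\medskip
Our last example goes beyond total unimodularity. Let $\mathcal H$ be a hypergraph on $\{1,\dots,d\}$ whose edges have at least two vertices. Assume that every set $J$ of vertices has a $2$-coloring in which each trace $e\cap J$ of size at least $2$ receives both colors. By a theorem of Berge \cite{Ber}, this means that $\mathcal H$ is balanced. Let $\mathcal K_J$ consist of the sets
\[
\{x\in Q_J:\ x\text{ takes both signs on }e\cap J\text{ for all }e\in\mathcal F\},\qquad\mathcal F\subset\mathcal H.
\]
Folding at $u$ removes from $\mathcal F$ the edges on which $u$ takes both signs and keeps the others. These families are therefore stable under folding, as well as under intersection, and they satisfy assertion (1) of Theorem \ref{thm:fold}. Consequently, the number of $2$-colorings of $\mathcal H$ with no monochromatic edge is at least
\[
2^d\prod_{e\in\mathcal H}\big(1-2^{1-\#e}\big).
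\]

\end{document}
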